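\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{invariant}{Invariant}

\newenvironment{shadedbox}
  {\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]}
  {\end{mdframed}}

\newcommand{\mis}{\mathcal{M}}
\newcommand{\cnt}[1]{\textnormal{\texttt{count}}[#1]}
\newcommand{\tbl}{\textnormal{\texttt{table}}}
\newcommand{\Join}{\textnormal{\textsf{Join}}}
\newcommand{\Mark}{\textnormal{\textsf{Mark}}}
\newcommand{\Update}{\textnormal{\textsf{Update}}}
\newcommand{\Close}{\textnormal{\textsf{Close}}}

\title{Fully Dynamic Maximal Independent Set\\ without Degree Classes}
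\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Onak, Schieber, and Solomon (STOC'18) proved that a maximal independent
set (MIS) of a fully dynamic graph with $m$ edges can be maintained
deterministically in $O(m^{3/4})$ amortized update time. Their proof, and the
simpler one of Gupta and Khan (SOSA'21), classify vertices by degree and pay for
repeated changes to the MIS through a charging scheme. Is either device needed?

\smallskip

We show that neither is. Our algorithm sets aside the endpoints of recent
updates, so that the rest of the graph only loses vertices. It never looks at a
degree, it treats insertions and deletions alike, and its analysis is that each
adjacency list is read a constant number of times per phase. It attains the best
known deterministic bound, $O(m^{2/3})$.

\smallskip

With some additional work, we also obtain this update time together with $O(1)$
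amortized adjustment complexity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{maximal independent set} (MIS) of a graph is a set of pairwise
non-adjacent vertices such that every other vertex has a neighbor in the set.
One greedy pass finds an MIS in linear time. Keeping one up to date as edges come
and go is harder: a new edge may expel a vertex from the set, and then each of
its neighbors may need to enter.

Following work of Censor-Hillel, Haramaty, and Karnin~\cite{CHK16} on distributed
networks, Assadi, Onak, Schieber, and Solomon~\cite{AOSS18} gave the first
algorithm whose update time is sublinear in the number $m$ of edges. It is
deterministic and takes $O(m^{3/4})$ amortized time. Gupta and Khan~\cite{GK21}
obtained $O(m^{2/3})$ by a much simpler argument, and Du and Zhang~\cite{DZ18}
independently obtained $O(m^{2/3}\sqrt{\log m})$. More recently, Gupta, Khan, and
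Surendra~\cite{GKS26} reached $O(m^{2/3})$ again, by way of incremental and
fault-tolerant algorithms. No better deterministic bound is known.
Randomization gives polylogarithmic time against an oblivious
adversary~\cite{BDHSS19,CZ19}, and $\widetilde O(m^{5/8})$ against an adaptive
one~\cite{CFZ26}.

The purpose of this paper is to give a simpler proof of the main theorem
of~\cite{AOSS18}.

\subsection{Problem Statement and Our Results}\label{sec:results}

A graph $G$ on a fixed set of $n$ vertices receives an online sequence of
\emph{updates}, each inserting or deleting one edge. After every update, the
algorithm must hold an explicit MIS $\mis$ of $G$. We prove the following.

\begin{shadedbox}
\begin{theorem}\label{thm:main}
There is a deterministic algorithm that maintains an MIS of an initially empty
$n$-vertex graph, under arbitrary edge insertions and deletions, in $O(m^{2/3})$
amortized time per update, where $m$ is the number of edges at the time of the
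update.
\end{theorem}
\end{shadedbox}

This contains Theorem~1 of~\cite{AOSS18}, which is the same statement with
exponent $3/4$. The bound itself is due to Gupta and Khan, and our contribution is
the proof. It is given in full in Section~\ref{sec:main}, and needs nothing beyond
the static greedy algorithm, arrays, and linked lists.

\paragraph{Comparison with Earlier Proofs.}
The simplest earlier proof that we know is that of~\cite{GK21}. It calls a vertex
heavy if its degree is at least $m^{2/3}$. On the light vertices it runs the fully
dynamic $O(\Delta)$-time algorithm of~\cite{AOSS18} for graphs of maximum degree
$\Delta$, and on the heavy ones it recomputes a greedy solution after every update.
We keep the greedy recomputation and dispense with the rest.
\begin{itemize}[itemsep=0pt]
\item There is no degree threshold. So there are no heavy vertices to count, and no
classes to keep current as the degrees and $m$ change.
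\item There is no fully dynamic subroutine, and no case analysis by the type of the
update or the status of its endpoints.
\item There is no charging scheme or potential function for the changes to $\mis$.
A light vertex in~\cite{GK21} can enter and leave any number of times, and each exit
must pay for the next entry. Here, a vertex that is not set aside enters at most once
per phase and does not leave.
\end{itemize}

\paragraph{Adjustment Complexity.}
The algorithm of~\cite{AOSS18} has a further property: on average, only $O(1)$
vertices enter or leave $\mis$ per update. Greedy recomputation gives this up. In
Section~\ref{sec:adjust} we recover it without increasing the update time, by a
longer argument that Theorem~\ref{thm:main} does not depend on. We are not aware
of an earlier proof of this combination.\footnote{The introduction of the arXiv
version of~\cite{GK21} mentions $O(1)$ adjustments, but the theorem as proved there
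bounds only the time, and an accompanying remark gives $O(m^{1/3})$ adjustments for
the distributed adaptation.} Remark~\ref{rem:delta} derives the bound
$O(\min\{\Delta,m^{2/3}\})$. We do not treat the distributed results
of~\cite{AOSS18}.

\subsection{Overview of Our Techniques}\label{sec:techniques}

\paragraph{Turning Edge Updates into Vertex Deletions.}
We work in phases of $T\approx m^{1/3}$ updates, and \emph{mark} both endpoints of
every updated edge until the phase ends. The unmarked part of the graph then never
sees an edge update: it only loses vertices. Under vertex deletions an MIS costs
$O(m)$ time in total, since a vertex that enters it stays until it is deleted. The
marked part has at most $2T$ vertices, so after each update we can extend the MIS to
it greedily in $O(T^2)$ time. A phase therefore costs $O(m+T^3)=O(m)$, which is
$O(m^{2/3})$ per update.

\paragraph{Origins of the Ideas.}
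Giving one part of the graph priority and recomputing on the small remainder is the
design of Gupta and Khan~\cite{GK21}, who also observe that vertex updates are cheap.
Du and Zhang~\cite{DZ18} use phases of $m^{1/3}$ updates. The fault-tolerant algorithm
of~\cite{GKS26} repairs an MIS after $k$ edge \emph{deletions} in $O(k+\bar n^2)$ time,
where $\bar n$ is the number of their endpoints. This is the closest precedent we know
for choosing the small set by the updates. Splitting the vertices, in each phase, into
a set that only shrinks and a small set of recently updated ones is a known technique,
used for example by Chan, P\u{a}tra\c{s}cu, and Roditty~\cite{CPR11} for subgraph
connectivity. Our observation is that this split, applied to the endpoints of
\emph{all} updates, solves the MIS problem with no further machinery.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves
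Theorem~\ref{thm:main}, and Section~\ref{sec:adjust} treats adjustment complexity.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple, with vertex set $V=\{1,\dots,n\}$. We write $G$ for the current
graph, $G[X]$ for the subgraph induced by $X$, and $G-X$ for $G[V\setminus X]$. Let
$m_t$ be the number of edges after $t$ updates, or $1$ if there are none. The bound in
Theorem~\ref{thm:main} means that, for every $K$, the first $K$ updates take
$O(\sum_{t\le K}m_t^{2/3})$ time. As usual, this excludes the $O(n)$ time to set up
arrays and write down the initial solution $\mis=V$.

\paragraph{Greedy MIS Algorithm.}
The greedy algorithm goes through the vertices in some order and picks each one that
has no neighbor picked before it. Its output is an MIS. Given an adjacency matrix on
$s$ vertices, it runs in $O(s^2)$ time.

\section{An $O(m^{2/3})$-Update-Time Dynamic Algorithm}\label{sec:main}

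Call the state of the algorithm \emph{clean} if it consists of the adjacency lists of
$G$, an MIS $\mis$ of $G$, and, for every vertex $v$, the number $\cnt{v}$ of its
neighbors in $\mis$. The initial state, with $\mis=V$ and all counters zero, is clean.
We split the updates into \emph{phases}. A phase that begins with $m$ edges (take $m=1$
if there are none) lasts for $T:=\lfloor m^{1/3}\rfloor$ updates. Since
$|m_t-m|\le T$, we have $m/2\le m_t\le 2m$ throughout the phase.

\begin{lemma}\label{lem:phase}
Starting from a clean state, one can maintain an MIS during a phase, and end in a
clean state, in $O(m)$ total time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A completed phase costs $O(m)=O(T\cdot m^{2/3})$, which is $O(m_t^{2/3})$ for each of
its $T$ updates. If the last phase is unfinished, its value of $m$ is at most twice
that of the phase before it, so it affects only the constant. (The first phase has
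$T=1$ and is never unfinished.)
\end{proof}

It remains to prove Lemma~\ref{lem:phase}.

\subsection{The Data Structure}\label{sec:ds}

Let $H$ be the graph at the start of the phase, and let $N(v)$ be the adjacency list
of $v$ in $H$. These lists are left unchanged until the phase ends. Besides them and
the counters, we store:
\begin{mdframed}
\begin{itemize}[itemsep=0pt,leftmargin=*]
\item $S$: the set of \emph{marked} vertices, initially empty.
\item $\tbl$: the adjacency matrix of $G[S]$. It has size $2T\times 2T$, and a vertex
receives the next free row and column when it is marked.
\item $A$: a set of unmarked vertices, initially $\mis$.
\end{itemize}
\end{mdframed}
Both endpoints of an edge are marked before it is updated. Hence
\begin{equation}\label{eq:agree}
\text{$G$ and $H$ agree on every pair of vertices with an unmarked member.}
\end{equation}

\begin{invariant}\label{inv:main}
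$A$ is an MIS of $H-S$, and $\cnt{v}=|N(v)\cap A|$ for every $v\in V$.
\end{invariant}

\subsection{The Update Algorithm}\label{sec:update}

We call $\Update(u,v)$ whenever the edge $(u,v)$ is inserted or deleted, and $\Close$
after the last update of the phase.

\begin{mdframed}
\noindent\textbf{Algorithm} $\Join(w)$. Add $w$ to $A$ and increment the counter of
every vertex in $N(w)$.

\medskip
\noindent\textbf{Algorithm} $\Mark(x)$, for $x\notin S$.
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item Add $x$ to $S$, and record in $\tbl$ its edges to $N(x)\cap S$.
\item If $x\in A$: remove $x$ from $A$ and decrement the counter of every vertex in
$N(x)$. Then, for each unmarked $w\in N(x)$ in turn, call $\Join(w)$ if $\cnt{w}=0$.
\end{enumerate}

\medskip
\noindent\textbf{Algorithm} $\Update(u,v)$.
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item Call $\Mark$ on each of $u,v$ that is unmarked. Flip the entry of the pair
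$u,v$ in $\tbl$.
\item Using $\tbl$, compute a greedy MIS $B$ of $G[\{x\in S:\cnt{x}=0\}]$.
Set $\mis=A\cup B$.
\end{enumerate}

\medskip
\noindent\textbf{Algorithm} $\Close$. For each $x\in S$, replace the marked vertices
in $N(x)$ by the neighbors of $x$ in $\tbl$. Then unmark all vertices and call
$\Join(x)$ for each $x\in B$.
\end{mdframed}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
\emph{The invariant.} It holds at the start of the phase, and the counters follow
every change to $A$. Marking a vertex outside $A$ leaves $A$ an MIS of $H-S$. Marking
$x\in A$ can leave only vertices of $N(x)$ without a neighbor in $A$, and each unmarked
one among them is either added to $A$ or found to have such a neighbor. Only vertices
with counter zero are added, so $A$ stays independent.

\smallskip\noindent
\emph{Correctness.} By~\eqref{eq:agree} and the invariant, $A$ is an MIS of $G-S$, and
$\cnt{v}$ is the number of neighbors that $v$ has in $A$ in the current graph. So the
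vertices outside $A$ with no neighbor in $A$ are exactly the marked vertices with
counter zero. As $B$ is an MIS of the graph they induce, $A\cup B$ is an MIS of $G$.
By~\eqref{eq:agree} again, $\Close$ produces the adjacency lists of $G$. It then adds
$B$ to $A$ and to the counters, so the final state is clean.

\smallskip\noindent
\emph{Running time.} Before $\Close$, a vertex leaves $A$ only by being marked, and a
marked vertex never joins $A$. \emph{Thus each vertex is marked at most once and joins
at most once.} Each of these events takes $O(1)$ scans of the vertex's own list.
At most $2T$ vertices are marked, and a vertex that joins has a nonempty list, so all
of this takes $O(T+\sum_v|N(v)|)=O(m)$ time. The rest of $\Update$ takes $O(T^2)$ time
per call, including replacing the old $B$ by the new one in $\mis$, for a total of
$O(T^3)=O(m)$. Finally, creating $\tbl$ and running $\Close$ take $O(m+T^2)=O(m)$ time.
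\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Constant Amortized Adjustment Complexity}\label{sec:adjust}

An \emph{adjustment} is the entry of a vertex into $\mis$ or its exit from $\mis$. The
algorithm above may change much of $B$ in every update. We now modify it to avoid this.

\begin{theorem}\label{thm:adjust}
The update time of Theorem~\ref{thm:main} can be achieved by a deterministic algorithm
that makes at most $14K$ adjustments in the first $K$ updates, for every $K$.
\end{theorem}

We borrow from~\cite{AOSS18} the idea that removing several vertices at once is
affordable when it makes $\mis$ grow. Accordingly, a phase may now end early, provided
that $\mis$ has grown enough. The parameters $m$ and $T$ are as before.

\begin{lemma}\label{lem:adjust}
Starting from a clean state, one can maintain an MIS during a phase of at most $T$
updates, and end in a clean state, in $O(m)$ total time. Moreover:
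\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each update removes at most one vertex from $\mis$, except that up to $3T$ more
may be removed when the phase ends;
\item over the whole phase, either $|\mis|$ grows by at least $T$, or there are exactly
$T$ updates and $|\mis|$ drops by at most $T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adjust}]
Let the completed phases be $1,\dots,p$. Say that phase $i$ has parameters $m=\mu_i$
and $T=T_i$, has $k_i$ updates, and begins with $d_i$ vertices outside $\mis$. Then
$d_1=0$. Also $0\le d_i\le\mu_i$, since each vertex outside $\mis$ has its own edge
into $\mis$. In both cases of~(ii),
\begin{equation}\label{eq:progress}
T_i\le 2k_i+d_i-d_{i+1}.
\end{equation}
Summing gives $\sum_{i\le p}T_i\le 2K$, so by~(i) there are at most $7K$ exits. Since
$\mis$ starts as $V$, there are no more entries than exits.

For the time, put $w_i=\mu_i^{2/3}$, so that phase $i$ costs $O(T_iw_i)$. If
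$\mu_i>\mu_{i-1}$, then $w_{i-1}\ge\mu_{i-1}\mu_i^{-1/3}$, and therefore
\[
d_i(w_i-w_{i-1})\le \mu_i\,(\mu_i-\mu_{i-1})\,\mu_i^{-1/3}
\le k_{i-1}w_i\le 2k_{i-1}w_{i-1}.
\]
Otherwise the left side is at most zero. Multiplying~\eqref{eq:progress} by $w_i$ and
summing by parts,
\[
\sum_{i=1}^pT_iw_i\le 2\sum_{i=1}^pk_iw_i+\sum_{i=2}^pd_i(w_i-w_{i-1})
\le 4\sum_{i=1}^pk_iw_i=O\Big(\sum_{t\le K}m_t^{2/3}\Big).
\]
An unfinished phase is absorbed by the one before it, as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Data Structure}

We keep $N(\cdot)$, $S$, $\tbl$, and $\cnt{v}=|N(v)\cap A|$ as in
Section~\ref{sec:ds}, but now no vertex joins $A$ before $\Close$. So $A$ consists of
the unmarked members of the MIS with which the phase began. Define
\[
R:=\{v\notin A:\cnt{v}=0\}.
\]
(Similar sets of candidates appear in~\cite{AOSS18,CFZ26}.) The set $R$ starts empty
and only grows. Its members are marked or were outside the starting MIS, so
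$|R|\le 2T+m$. By~\eqref{eq:agree}, for $B$ disjoint from $A$, the set $\mis=A\cup B$
is an MIS of $G$ exactly when $B$ is an MIS of $G[R]$.

We store $G[R]$ by adjacency lists, with a second counter at each vertex for its
neighbors in $B$. A vertex entering $R$ links itself to its current neighbors in $R$,
and the second counters are adjusted along the new links. It finds these neighbors by
scanning its list in $H$ and, if it is marked, its row of $\tbl$. Each vertex enters
once, so this takes $O(m+T^2)=O(m)$ time per phase.

\subsection{The Update Algorithm}

We maintain $B$ by the \emph{counter rule}, which is the $O(\Delta)$-time algorithm
of~\cite{AOSS18}. After an edge update in $G[R]$, edit the lists and counters of the
endpoints. If a new edge joins two vertices of $B$, remove one of them. Then examine in
turn the endpoints and the neighbors of the removed vertex, and add each one that is
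outside $B$ and has no neighbor in $B$, keeping the counters current. No other vertex
can have lost its last neighbor in $B$, so $B$ is again an MIS. The time is $O(1)$ plus
a constant times the total degree of the endpoints and of the added vertices.

\begin{mdframed}
\noindent\textbf{Algorithm} $\Update'(u,v)$.
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item For each unmarked $x\in\{u,v\}$, perform Step~1 of $\Mark(x)$. If $x\in A$, also
move $x$ from $A$ to $B$, decrement $\cnt{w}$ for all $w\in N(x)$, and extend $R$
accordingly.
\item Flip the entry of $u,v$ in $\tbl$. If $u,v\in R$, apply the update to $G[R]$ by
the counter rule.
\item If $|R|>7m/T$ and $|B|<3T$, replace $B$ by a greedy MIS of $G[R]$ in which the
vertices of degree less than $T$ in $G[R]$ are considered first.
\item If $|B|\ge 3T$, or if this is the $T$-th update, run $\Close$ and end the phase.
\end{enumerate}
\end{mdframed}

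Step~3 relies on the following standard bound of Tur\'an type.

\begin{fact}\label{fact:turan}
Whenever Step~3 replaces $B$, the new set has at least $3T$ vertices.
\end{fact}
\begin{proof}
The graph $G[R]$ has at most $2m$ edges, so at most $4m/T$ of its vertices have degree
$T$ or more. More than $3m/T$ vertices thus have degree less than $T$. Picking one of
them uses up at most $T$ vertices, so at least $3m/T^2\ge 3T$ are picked.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adjust}]
Step~1 does not change $\mis$, so $B$ is still an MIS of the enlarged $G[R]$. Steps~2
and~3 preserve this, and $\Close$ gives a clean state as before.

Step~2 removes at most one vertex. A replacement in Step~3 removes fewer than $3T$ and,
by Fact~\ref{fact:turan}, ends the phase. This proves~(i). At most $2T$ vertices leave
$A$, so if the phase ends with $|B|\ge 3T$, then $|\mis|$ has grown by at least $T$.
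Otherwise the phase had $T$ updates and no replacement. This proves~(ii).

Step~1 takes $O(m)$ time over the phase. After any update that does not end the phase,
we have $|B|<3T$ and, by Fact~\ref{fact:turan}, $|R|\le 7m/T$. In these updates the
counter rule removes at most $T$ vertices in total, and hence adds at most $4T$. All
degrees in $G[R]$ are at most $7m/T$, so these updates cost $O(T\cdot m/T)=O(m)$
together. In the final update, the counter rule adds each vertex at most once, so it
takes $O(m)$ time. So do Step~3 and $\Close$, since $|R|=O(m)$.
\end{proof}

\begin{remark}\label{rem:delta}
\normalfont
Given a bound $\Delta\ge1$ on the maximum degree, the time in Theorem~\ref{thm:main}
improves to $O(\min\{\Delta,m^{2/3}\})$, as in~\cite{GK21}. Whenever a phase would begin
with $m^{2/3}>\Delta$, run instead the counter rule on all of $G$ for
$T'=\lceil m/(2\Delta)\rceil$ updates. The state stays clean, and $m/3\le m_t\le 2m$
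throughout. The first additions of the vertices to $\mis$ cost $O(m+T')$ in total. Each
update costs $O(\Delta)$, and so does each repeated addition, which must follow one of
the at most $T'$ removals. Such a phase therefore takes $O(m)=O(T'\Delta)$ time, and the
proof of Theorem~\ref{thm:main} applies.
\end{remark}

\end{document}
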